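# Sharp Higher-Order Polarizations and the Unitary Dual of a Lie Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order polarizations were introduced by Aldaya, Guerrero and Marmo to produce irreducible representations where the orbit method fails. Maximality of a polarization does not by itself give irreducibility, as we show on the Heisenberg group. We prove that the method nevertheless reaches the whole unitary dual of a large class of groups, which includes every connected Lie group with an algebraic or exponential Lie algebra. Each irreducible unitary representation of such a group is the only invariant Hilbert space of solutions of some higher-order polarization. The proof extends to these groups Harish-Chandra's theorem that an irreducible unitary representation is determined by a simple $(\mathfrak g,K)$-module.

## 1. Polarizations and Wave Functions

Let $G$ be a connected Lie group. The complex enveloping algebra $U=U(\mathfrak g_{\mathbb C})$ acts on functions on $G$ by left-invariant differential operators. In the Group Approach to Quantization, $\mathfrak g$ has a central element $X_0$ and wave functions satisfy $X_0\psi=i\psi$. A **higher-order polarization** is a subalgebra of $U$ that is maximal among those not containing $X_0$ [1]. Maximal left ideals are examples, whether "subalgebra" is read in the associative sense or the Lie sense.

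**Lemma 1.** *A maximal left ideal $\mathcal P$ containing $X_0-i$ does not contain $X_0$. Every Lie subalgebra $B\supsetneq\mathcal P$ of $U$ contains $X_0$.*

*Proof.* The first claim holds because $1\notin\mathcal P$. Let $v$ be the class of $1$ in the simple module $U/\mathcal P$, and take $b\in B\setminus\mathcal P$.

If $\mathcal Pbv=0$, then $v\mapsto bv$ defines a nonzero endomorphism of $U/\mathcal P$. It is a scalar $c\ne0$ [4, §2.6], so $b-c\in\mathcal P$.

Otherwise $\mathcal Pbv$ is the whole module, so $1-xb\in\mathcal P$ for some $x\in\mathcal P$, and $xb=[x,b]+bx\in B$.

In both cases $1\in B$, and hence $X_0\in B$. ∎

Since a factor $U(1)$ can always be adjoined to $G$, we call any maximal left ideal a **polarization**. It is finitely generated because $U$ is Noetherian. Its **wave functions** are the distributions $\psi$ on $G$ with $\mathcal P\psi=0$. A **Hilbert space of wave functions** is a nonzero Hilbert space, continuously embedded among them, on which left translations act unitarily.

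All groups are second countable and all Hilbert spaces are separable. For a unitary representation $\rho$, let $H_\rho^\infty$ be the Fréchet space of smooth vectors. Let $H_\rho^{-\infty}\supset H_\rho$ be the space of continuous antilinear functionals on it, the **distribution vectors**. Bounded intertwining operators extend to these spaces. A distribution vector $w$ is cyclic if the vectors $\rho(\varphi)w$, $\varphi\in C_c^\infty(G)$, are dense. The following is a standard part of the theory of Hilbert subspaces [5].

**Lemma 2.** *The Hilbert spaces of wave functions of $\mathcal P$ are the spaces*
$$\{\psi_\xi:\xi\in H_\rho\},\qquad \psi_\xi(g)=\langle\rho(g)w,\xi\rangle,\qquad\|\psi_\xi\|=\|\xi\|,$$
*where $w\ne0$ is a cyclic distribution vector of a unitary representation $\rho$ and $\mathcal Pw=0$. Left translation acts on such a space by the conjugate representation $\bar\rho$.*

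*Proof.* These spaces clearly have the required properties. Conversely, left translation on a Hilbert space of wave functions is weakly continuous, hence continuous. Call its conjugate $\rho$. The smooth vectors are smooth functions by [6], and evaluation at $e$ is continuous on them by the closed graph theorem. This evaluation is the required $w$. ∎

## 2. Obstructions to Irreducibility

The main theorem of [1] asserts that every higher-order polarization gives an irreducible representation of a simply connected group. Its authors later weakened the conclusion to a quasi-irreducibility [2]. They noted that non-differential operators may survive the reduction, and suggested admitting such operators into the polarization [2, 3]. The following examples show two ways in which irreducibility can fail.

*The Heisenberg group*

Here $U/(X_0-i)$ is the Weyl algebra, with $[a,a^\dagger]=1$. For $n\ge2$, let $\mathcal P_n$ be generated by $X_0-i$ and $a^\dagger-a^n$. The automorphism $a\mapsto a$, $a^\dagger\mapsto a^\dagger-a^n$ carries the maximal left ideal generated by $a^\dagger$ to that generated by $a^\dagger-a^n$. Hence $\mathcal P_n$ is a polarization.

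In Bargmann space, distribution vectors are entire functions, and the equation $\mathcal P_nf=0$ reads $f^{(n)}=zf$. Its solutions $f=\sum c_kz^k/\sqrt{k!}$ form a space of dimension $n$, and
$$c_{k+n+1}=\frac{(k+1)!}{\sqrt{k!\,(k+n+1)!}}\;c_k .$$
The factor is asymptotic to $k^{(1-n)/2}$ and tends to zero, so all solutions are smooth vectors. By the orthogonality relations, the wave functions that are square integrable modulo the centre form $n$ copies of one irreducible representation. The theorem of [1] therefore fails for the Hilbert space defined by Haar measure, and the multiplicity can be arbitrarily large.

*The Euclidean group*

The universal cover of the motion group of the plane has irreducible representations $\pi_{r,\theta}$, with $r>0$ and $\theta\in\mathbb R/\mathbb Z$. They act on functions satisfying $f(t+2\pi)=e^{2\pi i\theta}f(t)$ by
$$J=d/dt,\qquad P_1=ir\cos t,\qquad P_2=ir\sin t.$$
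The left ideal generated by $P_1-ir$ and $P_2$ is maximal, since $P_2$ lowers the degree by exactly one on the quotient $\mathbb C[J]$. It annihilates a delta function in every $\pi_{r,\theta}$, so it cannot detect $\theta$.

The second-order polarization generated by $J-i\theta$ and $P_1^2+P_2^2+r^2$ does detect $\theta$. Its solution is spread over a compact orbit instead of being concentrated at a point. The general construction below works in the same way.

## 3. Sharp Polarizations

A polarization $\mathcal P$ is **sharp** for an irreducible unitary representation $\pi$ if it annihilates a nonzero $v\in H_\pi^{-\infty}$ such that, for every unitary representation $\rho$, the map
$$\operatorname{Hom}_G(H_\pi,H_\rho)\longrightarrow\{w\in H_\rho^{-\infty}:\mathcal Pw=0\},\qquad T\mapsto Tv,$$
is bijective. By Lemma 2, $\mathcal P$ then has exactly one Hilbert space of wave functions, up to rescaling the norm. That space is irreducible and carries $\bar\pi$.

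We call a set *definable* if it is definable in the real field with exponentiation. Semialgebraic sets are definable. A Lie algebra is **tame** if it is exponential solvable or if its connected adjoint group is definable.

All algebraic Lie algebras are tame, and in particular all perfect and all nilpotent ones. So are those of the extended Galilei, oscillator, Schrödinger and Poincaré groups. The same holds whenever the adjoint group is the product of a compact group and a connected real triangular group.

**Theorem 1.** *Let $G$ be a connected Lie group with tame Lie algebra. Every irreducible unitary representation $\pi$ of $G$ has a sharp polarization. If $X_0$ acts in $\pi$ by $i$, this polarization contains $X_0-i$ and is a higher-order polarization in the sense of [1].*

For these groups, then, finitely many differential equations always suffice, and no non-differential operators are needed. There is no restriction on the centre of $G$ or on $\pi$.

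The proof passes through disconnected groups. Call a Lie group **tame** if it satisfies one of the following conditions.

- (T1) $\operatorname{Ad}(G)\subset GL(\mathfrak g)$ is definable, and $\ker\operatorname{Ad}$ has finitely many components.
- (T2) $G$ has finitely many components, and $\mathfrak g$ is exponential solvable.

Real linear algebraic groups and their finite covers satisfy (T1).

**Theorem 2.** *Let $G$ be a tame group, $K$ a maximal compact subgroup, and $\pi$ an irreducible unitary representation. There is a simple $(\mathfrak g,K)$-module $M\subset H_\pi^{-\infty}$ such that, for every unitary representation $\rho$, restriction gives a bijection*
$$\operatorname{Hom}_G(H_\pi,H_\rho)\;\cong\;\operatorname{Hom}_{\mathfrak g,K}(M,H_\rho^{-\infty}).$$
*In particular, inequivalent representations have non-isomorphic modules.*

For reductive groups this is essentially Harish-Chandra's theorem [7], with $M$ the space of $K$-finite vectors. For nilpotent groups, a statement of this kind comes from combining simple induced modules [4] with Howe's reciprocity for distribution vectors [8]. Related results for exponential groups are in [9]. Simple $(\mathfrak g,K)$-modules of Cartan motion groups, where the relevant orbits are compact, are classified in [10]. A different question, the irreducibility of the full space of solutions, is studied for nilpotent groups in [11]. I know of no earlier result that covers arbitrary algebraic groups.

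The division of the proof into abelian, Heisenberg and reductive cases is that of Mackey theory as used by Duflo [12]. Simplicity of modules induced from the stabilizer of a point goes back to Blattner [13]. Modules supported on $K$-orbits, and the Euler operator argument for Kashiwara's lemma, come from the theory of $D$-modules [14]. The new step applies them to a compact orbit inside a Mackey orbit. This gives simplicity and uniqueness together, and it retains the information carried by disconnected stabilizers.

If $\Lambda\subset G$ is discrete and cocompact, the distribution vectors of $L^2(\Lambda\backslash G)$ are the distributions on $\Lambda\backslash G$. Theorem 1 therefore extends the duality theorem of [15] beyond semisimple groups.

**Corollary.** *If $\mathcal P$ is sharp for $\pi$, the multiplicity of $\pi$ in $L^2(\Lambda\backslash G)$ equals the dimension of $\{u\in\mathcal D'(\Lambda\backslash G):\mathcal Pu=0\}$.*

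*The Schrödinger group*

Let $\mathfrak g$ be the semidirect sum of $\mathfrak{sl}_2(\mathbb R)$ and the Heisenberg algebra. For $X\in\mathfrak{sl}_2$, let $Q_X$ be the quadratic expression in $a,a^\dagger$ that gives the metaplectic action. Modulo $X_0-i$, the elements $J_X=X-Q_X$ form a copy of $\mathfrak{sl}_2$ commuting with $a$ and $a^\dagger$. The irreducible representations with $X_0=i$ are the products of the oscillator representation with an irreducible unitary representation $\tau$ of $\widetilde{SL}_2(\mathbb R)$.

The proof below gives a sharp polarization for each of them. It is generated by $X_0-i$, by $a$, and by the annihilator of a $\widetilde{SO}(2)$-eigenvector of $\tau$, written in terms of the $J_X$. For trivial $\tau$ the generators are $X_0-i$, $a$ and the three $J_X$. This is the second-order polarization found in [1] at the anomalous value $k=1/4$, apart from a constant shift absorbed there in the pseudo-extension.

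Nothing is claimed here for Lie algebras that are not tame, such as that of the Mautner group, or for infinite-dimensional groups such as the Virasoro group.

## 4. Proof of the Theorems

*Preliminaries*

In a Lie group with finitely many components, every compact subgroup lies in a maximal one $K$. All maximal compact subgroups are conjugate, and $G/K$ is diffeomorphic to a vector space. The image of $K$ modulo a closed normal subgroup with finitely many components is again maximal compact [16, Ch. XV].

We use two elementary facts about distribution vectors.

- (i) If a finite-dimensional subspace of $H_\rho^{-\infty}$ is stable under $X\in\mathfrak g$, then $\rho(\exp tX)$ acts on it as $e^{tX}$. To see this, differentiate $\rho(\exp(-tX))e^{tX}w$.
- (ii) If $\rho(\varphi)w$ lies in a closed invariant subspace for every $\varphi\in C_c^\infty(G)$, then $w$ is a distribution vector of that subspace.

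Consequently, if a normal subgroup acts on $w$ by a $G$-invariant character, we may replace $\rho$ by the subrepresentation on which it acts by that character.

**Lemma 3.** *Let $G$ be tame, and let $\mathfrak a$ be an $\operatorname{Ad}(G)$-stable abelian ideal. Then $G$ has finitely many components, and its orbits in $\mathfrak a^*$ are locally closed. The following groups are tame:*

- *stabilizers of points of $\mathfrak a^*$;*
- *the normalizer $G_1$ of a subspace of $\mathfrak g$, if $G/G_1$ is diffeomorphic to a vector space;*
- *quotients by closed connected normal subgroups;*
- *double covers.*

*Proof.* Assume (T1). By o-minimality [17], a nonempty definable set has finitely many components and contains a nonempty relatively open subset of its closure. By homogeneity, orbits are then locally closed and definable groups are closed.

The preimage in $G$ of a definable subgroup of $\operatorname{Ad}(G)$ therefore has finitely many components. For each group in the list, the adjoint image comes from a definable subgroup of $\operatorname{Ad}(G)$ acting on a subquotient of $\mathfrak g$. The kernel of that action is definable. This gives (T1).

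Assume (T2). Subalgebras and quotients of $\mathfrak g$ are exponential. The identity component $G_0$ has locally closed orbits and connected stabilizers in $\mathfrak a^*$ [18, Ch. I]. A $G$-orbit is a finite union of $G_0$-orbits, so by homogeneity it is also locally closed. Finally, $G_1$ has as many components as $G$. ∎

We prove Theorem 2 by induction, first on $\dim G$ and then on the number of components. It suffices to treat one maximal compact subgroup. A nonzero intertwiner out of $H_\pi$ is a multiple of an isometry, so the restriction map is injective. Only surjectivity requires proof.

Suppose that $\ker\pi$ has positive dimension. Take the module given by induction for the quotient of $G$ by the identity component of $\ker\pi$. By (i) and (ii), it also works for $G$. From now on, $\ker\pi$ is discrete.

*An abelian ideal that does not act by scalars*

Let $\mathfrak a$ be such an ideal, stable under $\operatorname{Ad}(G)$. For a unitary representation $\rho$, write
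$$\rho(\exp x)=\int_{\mathfrak a^*}e^{i\mu(x)}\,dE(\mu),\qquad x\in\mathfrak a.$$
Identify $A=U(\mathfrak a_{\mathbb C})$ with the polynomials on $\mathfrak a^*$ by $x(\mu)=i\mu(x)$.

A *multiplier* is a smooth function $h$ on $\mathfrak a^*$ whose derivatives of all orders are polynomially bounded. It acts on $H_\rho^\infty$ by $\int h\,dE$. This action is continuous, because $\rho(g)h=(g\cdot h)\rho(g)$ and smooth vectors lie in the domain of every polynomial. By duality, $h$ acts on $H_\rho^{-\infty}$.

Locally closed orbits are countably separated. The spectral measure of the irreducible $\pi$ is therefore concentrated on one orbit $\mathcal O=G\lambda$. The stabilizer $S$ of $\lambda$ is a proper tame subgroup.

Choose a maximal compact subgroup $L$ of $S$, and then $K\supset L$, so that $K\cap S=L$. Put
$$Y=K\lambda\cong K/L,\qquad I=\{p\in A:p|_Y=0\}.$$

By Mackey's imprimitivity theorem [19], the part $E(\mathcal O)H_\rho$ of any $\rho$ is induced from a unitary representation $\sigma$ of $S$. It consists of functions $F:G\to H_\sigma$ satisfying
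$$F(gs)=\delta(s)\sigma(s)^{-1}F(g),$$
where $\delta$ is a positive character independent of $\sigma$. A multiplier $h$ acts as multiplication by $h(g\lambda)$. For $\rho=\pi$, the inducing representation $\sigma_\pi$ is irreducible.

The smooth vectors of the induced representation embed continuously in $C^\infty(G,H_\sigma^\infty)$ [20]. They include all smooth equivariant functions with compact support modulo $S$. We can therefore define $\iota:H_\sigma^{-\infty}\to H_\rho^{-\infty}$ by $\langle\iota u,F\rangle=\langle u,F(e)\rangle$. It satisfies
$$\rho(s)\,\iota=\delta(s)\,\iota\,\sigma(s),\qquad p\,\iota=p(\lambda)\,\iota\qquad(s\in S,\ p\in A).\tag{1}$$

For a locally finite $L$-module $N$, let $\Gamma(N)$ be the space of left $K$-finite functions $f:K\to N$ with $f(kl)=l^{-1}f(k)$. The algebra $A$ acts on it by $(pf)(k)=p(k\lambda)f(k)$.

**Lemma 4.**

*(a) Let $W=\mathfrak a^*/T_\lambda Y$. Restriction $A\to\Gamma(\mathbb C)$ is onto. So is the map $I\to\Gamma(W_{\mathbb C}^*)$ that sends $p$ to $k\mapsto d(p\circ k)_\lambda$.*

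*(b) Evaluation at $e$ maps $\Gamma(N)$ onto $N$. Its kernel is $\mathfrak m\Gamma(N)$, where $\mathfrak m=\{p:p(\lambda)=0\}$.*

*(c) Every $K$-stable $A$-submodule of $\Gamma(N)$ has the form $\Gamma(N')$ for an $L$-submodule $N'\subset N$.*

*Proof.* The sections of a homogeneous vector bundle of finite rank over $Y$ have finite-dimensional $K$-isotypic components. Hence a uniformly dense, $K$-stable space of $K$-finite sections contains all $K$-finite sections.

(a) Fix a $K$-invariant inner product on $\mathfrak a^*$. Send a polynomial to the pair formed by its restriction to $Y$ and its normal derivative along $Y$. Every smooth pair arises from a smooth function, which can be approximated in $C^1$ by polynomials. So every $K$-finite pair arises from a polynomial.

(b) We may assume $\dim N<\infty$. Then $N$ is an $L$-summand of a finite-dimensional $K$-module $V$. The claim is clear for $\Gamma(V)\cong\Gamma(\mathbb C)\otimes V$, and it passes to summands.

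(c) Let $N'$ be the set of values at $e$ of the submodule. Given $f\in\Gamma(N')$, choose a finite-dimensional $K$-stable subspace $C$ of the submodule such that $C(e)$ contains all values of $f$. Then $C$ spans every fibre of the bundle $K\times_LC(e)$. By partitions of unity and the Stone–Weierstrass theorem, $AC$ is dense in the sections of this bundle. Hence $f\in AC$. ∎

For a $K$-finite function $f:K\to H_\sigma^{-\infty}$, put
$$j(f)=\int_K\rho(k)\,\iota f(k)\,dk,\qquad\text{that is,}\qquad\langle j(f),F\rangle=\int_K\langle f(k),F(k)\rangle\,dk.$$
The map $j$ commutes with $K$ and with $A$. Its value does not change if $f$ is replaced by the equivariant average
$$f^\natural(k)=\int_L\sigma(l)f(kl)\,dl.$$
Let $N_\sigma$ be the space of $L$-finite vectors in $H_\sigma^{-\infty}$.

**Lemma 5.** *For every unitary representation $\rho$, the map $j$ is a bijection from $\Gamma(N_\sigma)$ onto the space of $K$-finite vectors $w\in H_\rho^{-\infty}$ with $Iw=0$.*

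*Proof.* Clearly $Ij(f)=0$. Conversely, let $w$ be $K$-finite with $Iw=0$.

Invariant polynomials separate $K$-orbits. A sum of squares therefore gives a polynomial $q\in I$ that is positive off $Y$ and satisfies $q\ge(|\mu|^2-|\lambda|^2)^2$. If a multiplier $h$ vanishes near $Y$, then $h/q$ is a multiplier, and
$$hw=(h/q)\,qw=0.\tag{2}$$
It follows that $\rho(\varphi)w$ has spectral support in the compact set $(\operatorname{supp}\varphi)Y\subset\mathcal O$. By (ii), we may assume that $\rho$ is induced from $\sigma$.

We next show that $\langle w,F\rangle=0$ whenever $F\in H_\rho^\infty$ vanishes on $K$. By Lemma 4(a), $Y$ is covered by finitely many coordinate cubes of $\mathcal O$ in which it is cut out by coordinates $p_1,\dots,p_c$ that are real elements of $I$. We may assume that $G\to\mathcal O$ is trivial over each cube.

Since $\mathcal O$ is locally closed, there are $h_\alpha\in C_c^\infty(\mathfrak a^*)$ with sum $1$ near $Y$ such that each $h_\alpha|_{\mathcal O}$ has compact support in one cube. Taylor's formula and a cutoff give $h_\alpha F=\sum p_iF_i$ with $F_i\in H_\rho^\infty$. Hence $\langle w,h_\alpha F\rangle=0$, and (2) gives $\langle w,F\rangle=0$.

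The same cubes give a continuous linear extension operator from smooth $L$-equivariant maps $K\to H_\sigma^\infty$ to $H_\rho^\infty$. Thus $\langle w,F\rangle=\langle w_0,F|_K\rangle$ with $w_0$ continuous. Extend $w_0$ to all of $C^\infty(K,H_\sigma^\infty)$ by averaging over $L$.

Choose a $K$-finite function $\psi$ on $K$ with $\rho(\psi)w=w$. Write $\bar\psi(kx^{-1})=\sum_r a_r(k)b_r(x)$, a finite sum of products of $K$-finite functions. Then
$$\langle w,F\rangle=\sum_r\Big\langle w_0,\ b_r\otimes\int_Ka_r(k)F(k)\,dk\Big\rangle=\langle j(f),F\rangle .$$
Here $f=\sum\bar a_ru_r$, and $u_r\in H_\sigma^{-\infty}$ is defined by $\langle u_r,\xi\rangle=\langle w_0,b_r\otimes\xi\rangle$. So $w=j(f^\natural)$. The values of $f^\natural$ span a finite-dimensional $L$-stable space, so $f^\natural\in\Gamma(N_\sigma)$.

Finally, suppose that $f$ is equivariant and $j(f)=0$. By extension and averaging, $\int_K\langle f,F\rangle\,dk=0$ for all $F\in C^\infty(K,H_\sigma^\infty)$. Hence $f=0$. ∎

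Consider an expression $\eta=p_0+\sum X_ip_i$, with $X_i\in\mathfrak g$ and $p_0,p_i\in A$. Put
$$Z_\eta(k)=\sum p_i(k\lambda)\operatorname{Ad}(k)^{-1}X_i .$$
By (1),
$$\eta\,j(f)=\int_K\rho(k)\big(p_0(k\lambda)+Z_\eta(k)\big)\,\iota f(k)\,dk.\tag{3}$$
Call $\eta$ **tangential** if $Z_\eta$ takes its values in $(\mathfrak k+\mathfrak s)_{\mathbb C}$.

**Lemma 6.**

*(a) If $N\subset N_\sigma$ is an $(\mathfrak s,L)$-submodule, then tangential elements preserve $j\Gamma(N)$.*

*(b) For each $Z\in\mathfrak s$ there is an $\eta$, independent of $\sigma$, such that $\eta\,j(f)=j(f')$ for $f\in\Gamma(N_\sigma)$, where $f'\in\Gamma(N_\sigma)$ and*
$$f'(e)=(Z+d\delta(Z))f(e).$$

*(c) There is an element $\varepsilon=\sum X_ip_i$, with $p_i\in I$, such that $[\varepsilon,X]-X$ is tangential for every $X\in\mathfrak g$.*

*Proof.* (a) Split $Z_\eta$ into a $\mathfrak k_{\mathbb C}$-valued part and an $\mathfrak s_{\mathbb C}$-valued part, both with $K$-finite coefficients. In (3), remove the first part by integration by parts on $K$. Move the second part through $\iota$ using (1). The result is $j$ of a $K$-finite $N$-valued function, whose average lies in $\Gamma(N)$.

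(b) By Lemma 4(b), choose $\tilde Z\in\Gamma(\mathfrak s_{\mathbb C})$ with $\tilde Z(e)=Z$. The function $k\mapsto\operatorname{Ad}(k)\tilde Z(k)$ is $K$-finite on $K/L$. By Lemma 4(a), it equals $\sum p_i(k\lambda)X_i$ for suitable polynomials $p_i$. Take $\eta=\sum X_ip_i$, and apply (3) and (1).

(c) Let $\theta:\mathfrak g/(\mathfrak k+\mathfrak s)\to\mathfrak g$ be an $L$-equivariant linear section, and let $(X_i)$ be a basis of $\mathfrak g$. Write
$$\operatorname{Ad}(k)\theta(\xi)=\sum c_i(k)(\xi)\,X_i .$$
Then $c_i\in\Gamma\big((\mathfrak g/(\mathfrak k+\mathfrak s))^*_{\mathbb C}\big)$.

The space $\mathfrak g/(\mathfrak k+\mathfrak s)=T_\lambda\mathcal O/T_\lambda Y$ is an $L$-summand of $W$. Lemma 4(a) therefore gives $p_i\in I$ with
$$[p_i,\operatorname{Ad}(k)\xi](k\lambda)=\tfrac{d}{dt}\Big|_{0}\,p_i(k\exp(t\xi)\lambda)=c_i(k)(\xi)\qquad(\xi\in\mathfrak g).$$
For $\varepsilon=\sum X_ip_i$, we have
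$$[\varepsilon,X]-X=\sum[X_i,X]\,p_i+\sum X_i\,[p_i,X]-X .$$
The function $Z_\eta$ of this expression is $\theta(\xi)-\xi$, where $\xi=\operatorname{Ad}(k)^{-1}X$. It takes values in $\mathfrak k+\mathfrak s$. ∎

Let $N\subset H_{\sigma_\pi}^{-\infty}$ be the simple $(\mathfrak s,L)$-module given by the induction hypothesis. Define subspaces of $H_\pi^{-\infty}$ by
$$M_{-1}=0,\qquad M_0=j\Gamma(N),\qquad M_d=M_{d-1}+\mathfrak gM_{d-1},\qquad M=\bigcup_dM_d.$$
Then $M$ is a $(\mathfrak g,K)$-module generated by $M_0$.

*Simplicity.* We have $[A,\mathfrak g]\subset A$, and $A+\mathfrak gA$ is stable under commutators with $\mathfrak g$. Induction on $d$ therefore gives
$$AM_d\subset M_d,\qquad IM_d\subset M_{d-1},\qquad\eta M_d\subset M_d\ \text{ for tangential }\eta .$$
Moreover $\varepsilon M_0=0$, and
$$(\varepsilon-d)Xm=X(\varepsilon-d+1)m+([\varepsilon,X]-X)m .$$
Another induction gives $(\varepsilon-d)M_d\subset M_{d-1}$. If $m\in M_d$ and $Im=0$, then $\varepsilon m=0$, so $d\cdot m\in M_{d-1}$. Repeating this shows that $m\in M_0$.

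Let $M'\neq0$ be a submodule of $M$. The ideal $I$ acts locally nilpotently, so $M'$ contains a nonzero vector killed by $I$. Hence $M'\cap M_0\ne0$. By Lemma 4(c), $M'\cap M_0=j\Gamma(N')$ for a nonzero $L$-submodule $N'\subset N$. By Lemma 6(b), $N'$ is stable under $\mathfrak s$. Thus $N'=N$ and $M'=M$.

*Surjectivity.* Let $T:M\to H_\rho^{-\infty}$ be a $(\mathfrak g,K)$-map, and let $\sigma$ be the inducing representation of $E(\mathcal O)H_\rho$. By Lemma 5, there is a $K$-equivariant $A$-linear map $T_0:\Gamma(N)\to\Gamma(N_\sigma)$ with $Tj(f)=j(T_0f)$.

By Lemma 4(b) and equivariance, $T_0f=t\circ f$ for an $L$-map $t:N\to N_\sigma$. By Lemma 6(b), $t$ commutes with $\mathfrak s$.

The induction hypothesis extends $t$ to a bounded $S$-intertwiner. The induced operator $F\mapsto t\circ F$ is a $G$-intertwiner. It agrees with $T$ on $M_0$, and hence on $M$. This completes the first case.

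*The remaining Lie algebras*

We may now assume that every $\operatorname{Ad}(G)$-stable abelian ideal acts in $\pi$ by scalars. Since $\ker\pi$ is discrete, every such ideal has dimension at most one and is fixed pointwise by $G$.

Let $\mathfrak n$ be the nilradical. If $\mathfrak n\ne0$, its centre $\mathfrak z$ is a line, and the centre of its second centre $\mathfrak z_2$ is also $\mathfrak z$. The bracket on $\mathfrak z_2/\mathfrak z$ is thus nondegenerate. It follows that $\mathfrak n=\mathfrak z_2+\mathfrak c$ and $\mathfrak c\cap\mathfrak z_2=\mathfrak z$, where $\mathfrak c$ is the centralizer of $\mathfrak z_2$ in $\mathfrak n$. A nonzero ideal of $\mathfrak n/\mathfrak z$ must meet its centre $\mathfrak z_2/\mathfrak z$, so $\mathfrak c=\mathfrak z$.

Therefore $\mathfrak n$ is either a Heisenberg algebra of dimension at least three, or central in $\mathfrak g$. In the second case the radical is nilpotent, since $[\mathfrak g,\operatorname{rad}\mathfrak g]\subset\mathfrak n$. The radical is then central and $\mathfrak g$ is reductive.

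*A Heisenberg nilradical*

Choose $X_0\in\mathfrak z$ acting in $\pi$ by $i$, and a $K$-stable complement $V$ of $\mathfrak z$ in $\mathfrak n$. Let $G_1\supset K$ be the normalizer of $V$. The set $\exp V$ acts simply transitively on the complements of $\mathfrak z$. Hence $G=\exp(V)G_1$ and $G/G_1\cong V$.

Pull the metaplectic cover back along $G_1\to Sp(V)$, to obtain $\tilde G_1\supset\tilde K$. The group $\tilde G_1$ is tame and has smaller dimension than $G$.

Let $\omega$ be the oscillator representation on Fock space $\mathcal F$, for a $K$-invariant positive complex structure on $V$. Let $\Omega$ be the vacuum and $\mathcal F_0$ the space of finite-particle vectors. By the Stone–von Neumann theorem, any $\rho$ with $X_0=i$ acts on a space $\mathcal F\otimes H_{\rho_1}$ by
$$\rho(\exp x)=\omega(\exp x)\otimes1\quad(x\in V),\qquad\rho(g)=\omega(\tilde g)\otimes\rho_1(\tilde g)\quad(g\in G_1).$$
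Here $\rho_1$ is a unitary representation of $\tilde G_1$. Intertwiners correspond under $t\mapsto1\otimes t$, so $\pi_1$ is irreducible.

Let $\hat G$ be the product of $\tilde G_1$ with the semidirect product of the Heisenberg and metaplectic groups. It acts on $\mathcal F\otimes H_{\rho_1}$ factor by factor. Its smooth vectors form a dense $G$-invariant subspace of $H_\rho$ contained in $H_\rho^\infty$. By [20], this subspace is dense in $H_\rho^\infty$.

On this subspace the enveloping algebras of $G$ and $\hat G$ have the same image. Indeed, $X\in\mathfrak g_1$ acts as $Q_X\otimes1+1\otimes X$, and $\mathfrak{sp}(V)$ acts by quadratic elements of the Weyl algebra. The two topologies therefore agree. By completeness, $G$ and $\hat G$ have the same smooth vectors. In particular, $\mathcal F_0\otimes H_{\rho_1}^{-\infty}\subset H_\rho^{-\infty}$.

Suppose that $w\in H_\rho^{-\infty}$ is killed by all annihilation operators. By (i), it is fixed by the circle group generated by the number operator. Averaging over that circle projects onto $\Omega\otimes H_{\rho_1}$. Hence $w=\Omega\otimes u$ for some $u\in H_{\rho_1}^{-\infty}$.

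Let $N\subset H_{\pi_1}^{-\infty}$ be the simple $(\mathfrak g_1,\tilde K)$-module given by induction, and put $M=\mathcal F_0\otimes N$. The module $\mathcal F_0$ is simple over the Weyl algebra and has only scalar endomorphisms. Every submodule of $M$ therefore has the form $\mathcal F_0\otimes N'$. The space $N'$ is stable under the operators $X-Q_X$ and under $\tilde K$. So $M$ is simple.

Let $T:M\to H_\rho^{-\infty}$ be a $(\mathfrak g,K)$-map. By (i) and (ii), we may assume that $X_0=i$ in $\rho$. Then $T(\Omega\otimes n)=\Omega\otimes t(n)$ for a linear map $t$. This map commutes with $\mathfrak g_1$, which acts through $X-Q_X$. It also commutes with $\tilde K$, which acts on $\Omega$ by a character. By induction, $t$ extends to an intertwiner, and $1\otimes t$ extends $T$.

*A reductive Lie algebra*

The centre of $G_0$ has finitely many components. This is part of (T1), and under (T2) the group $G_0$ is abelian. Let $\mathfrak z$ now denote the centre of $\mathfrak g$. Then $\mathfrak k+\mathfrak z=\mathfrak k'\oplus\mathfrak z$ for a Cartan decomposition $[\mathfrak g,\mathfrak g]=\mathfrak k'\oplus\mathfrak p$.

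The restriction of $\pi$ to $G_0$ is a finite sum of irreducible representations, on each of which $\mathfrak z$ acts by scalars. We apply Harish-Chandra's theorem [7], which allows an infinite centre. In each summand, the $\mathfrak k'$-finite vectors are dense and analytic, have finite multiplicities, and are eigenvectors of the Casimir operator.

Their sum $M$ is the space of $K$-finite vectors of $\pi$. The closure of a submodule of $M$ is invariant under $G=KG_0$. Since the $K$-multiplicities are finite, $M$ is simple.

Let $T:M\to H_\rho^{-\infty}$ be a $(\mathfrak g,K)$-map. For a suitable basis of $\mathfrak g$, the Nelson Laplacian $\Delta=\sum X_i^2$ is the Casimir operator plus an element of $U(\mathfrak k'\oplus\mathfrak z)$. It therefore acts locally finitely on $M$. So each $Tm$ is killed by a nonzero polynomial in $\Delta$.

The operator $\Delta$ is essentially self-adjoint, its powers define the topology of $H_\rho^\infty$, and its eigenvectors are analytic vectors [21]. By the spectral theorem, $Tm$ lies in $H_\rho$ and is analytic.

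Because the multiplicities are finite, the form $\langle Tm,Tm'\rangle$ is given by an endomorphism of $M$. It therefore equals $c\langle m,m'\rangle$ for a constant $c$, and $T$ extends to a bounded operator. Comparing derivatives at $e$ gives
$$\langle\rho(g)Tm,Tm'\rangle=c\,\langle\pi(g)m,m'\rangle\qquad(g\in G_0).$$
This extends to all $m'\in H_\pi$. Taking $m'=\pi(g)m$ gives $\|\rho(g)Tm-T\pi(g)m\|^2=0$. Since $T$ also commutes with $K$, it is a $G$-intertwiner. Theorem 2 is proved. ∎

*Passage to connected groups*

Let $G$ and $\pi$ be as in Theorem 1.

If $\mathfrak g$ is exponential, then $G$ is tame and $K$ is connected. By (i), $(\mathfrak g,K)$-submodules and $(\mathfrak g,K)$-maps are then the same as $\mathfrak g$-submodules and $\mathfrak g$-maps. The annihilator of any nonzero $v\in M$ is a sharp polarization.

Suppose instead that $\operatorname{Ad}(G)$ is definable. The centre $Z$ of $G$ may have infinitely many components. Let $\chi$ be the character by which it acts in $\pi$, and put
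$$G'=\big(G\times U(1)\big)\big/\{(z,\chi(z)^{-1}):z\in Z\}.$$
Then $G'/U(1)=\operatorname{Ad}(G)$. The adjoint action of $G'$ is a quotient of the action of $\operatorname{Ad}(G)$ on $\mathfrak g\oplus\mathbb R$, so $G'$ satisfies (T1).

Extend $\pi$ to $G'$ by letting $U(1)$ act by scalars. Let $M$ be given by Theorem 2, for a maximal compact subgroup $K'$. Since $K'$ is connected, $M$ is simple over $U$. Let $\mathcal P$ be the annihilator of a nonzero $v\in M$.

A solution $w\in H_\rho^{-\infty}$ of $\mathcal Pw=0$ defines a $\mathfrak g$-map $T:M\to H_\rho^{-\infty}$ with $Tv=w$. The preimage $K_G\subset G$ of $K'$ contains $Z$. It is connected, because $G/K_G\cong G'/K'$ is simply connected. By (i), $T$ commutes with $K_G$, so $Z$ acts on $T(M)$ by $\chi$.

By (ii), we may replace $\rho$ by the subrepresentation on which $Z$ acts by $\chi$. That subrepresentation extends to $G'$, and $T$ is a $(\mathfrak g',K')$-map into its distribution vectors. Theorem 2 now gives a unique intertwiner carrying $v$ to $w$. So $\mathcal P$ is sharp, and the last assertion of Theorem 1 follows from Lemma 1. ∎

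## References

1. V. Aldaya, J. Guerrero and G. Marmo, *Higher-order differential operators on a Lie group and quantization*, arXiv:hep-th/9512020.
2. V. Aldaya, J. Guerrero and G. Marmo, *Quantization on a Lie group: higher-order polarizations*, arXiv:physics/9710002.
3. V. Aldaya, J. Guerrero and G. Marmo, *Higher-order quantization on a Lie group*, arXiv:math-ph/9811015.
4. J. Dixmier, *Enveloping Algebras*, North-Holland, 1977.
5. L. Schwartz, J. Analyse Math. **13** (1964) 115.
6. J. Dixmier and P. Malliavin, Bull. Sci. Math. **102** (1978) 305.
7. Harish-Chandra, Trans. Amer. Math. Soc. **75** (1953) 185.
8. R. Howe, Pacific J. Math. **73** (1977) 329.
9. H. Fujiwara and J. Ludwig, *Harmonic Analysis on Exponential Solvable Lie Groups*, Springer, 2015.
10. C. Champetier and P. Delorme, J. Funct. Anal. **43** (1981) 258; C. Rader, Trans. Amer. Math. Soc. **310** (1988) 1; Y. Gaudillot-Estrada, arXiv:2603.06259.
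11. J. Jacobsen and H. Stetkær, Math. Scand. **48** (1981) 41.
12. M. Duflo, Acta Math. **149** (1982) 153.
13. R. J. Blattner, Trans. Amer. Math. Soc. **144** (1969) 457.
14. R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.
15. I. M. Gelfand, M. I. Graev and I. I. Piatetski-Shapiro, *Representation Theory and Automorphic Functions*, Saunders, 1969.
16. G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.
17. A. J. Wilkie, J. Amer. Math. Soc. **9** (1996) 1051; L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
18. P. Bernat et al., *Représentations des groupes de Lie résolubles*, Dunod, 1972.
19. G. W. Mackey, Acta Math. **99** (1958) 265.
20. N. S. Poulsen, J. Funct. Anal. **9** (1972) 87.
21. E. Nelson, Ann. of Math. **70** (1959) 572; R. Goodman, Trans. Amer. Math. Soc. **143** (1969) 55.
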